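# N=2 and N=4 Superconformal Symmetry in Quantum Hamiltonian Reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal W$ be the quantum $N=1$ $W$-algebra obtained from a basic Lie superalgebra $\mathfrak g$ and any $osp(1|2)$ embedding, at any non-critical level. We find all $N=2$ superconformal structures that extend its $N=1$ structure. They correspond one-to-one to the Manin triples of the grade zero subalgebra that are compatible with the constraints. One exists if and only if $\mathfrak g$ has even rank and the $osp(1|2)$ lies in an $sl(2|1)$ subalgebra, and we make this explicit for every $\mathfrak g$. We obtain quantum $N=2$ $u(2|1)$ and $u(3)$ algebras and a new $N=2$ series from $osp(2n|2n)$. Among reductions without spin $1/2$ fields, exactly one series has more than two supersymmetries. It comes from $psl(2n|2n)$ and contains the small $N=4$ algebra.

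## 1. Introduction

Hamiltonian reduction attaches to a Lie superalgebra and an $osp(1|2)$ subalgebra a $W$-algebra with $N=1$ superconformal symmetry. It was developed in $N=1$ superspace in [2, 3] and in the language of vertex algebras in [4, 5]. Applications to strings and topological theories need a second supersymmetry, so one wants to know which reductions have it.

Ahn, Ivanov and Sorin [1] approached this question by reducing constrained $N=2$ current algebras of Hull–Spence type [6]. Their construction is classical and is set up for $sl(n|n-1)$. They carried it out for $sl(2|1)$ and $sl(3|2)$ and found the $N=2$ $u(2|1)$ and $u(3)$ superconformal algebras (SCAs). They asked for a quantization, for an extension to the orthosymplectic superalgebras and $D(2,1;\alpha)$, and for an $N=4$ analogue.

Several related results are known. Ragoucy, Sevrin and Sorba [7] listed $sl(2|1)$ embeddings and studied their reductions in components. The $N=2$ symmetry of the principal reduction of $sl(n+1|n)$ goes back to Ito [8], and its classical form is treated in [9]. The quantum principal algebras and related cosets of hook type are studied in [10, 11]. On current algebras, $N=2$ structures come from Manin triples [12], and their supercosets are treated in [13].

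The closest idea to ours is due to Delduc and Magro [14]. For the classical non-abelian Toda equations of $sl(n+1|n)$ they proposed the Manin triples that appear in Proposition 5 below. We know of no earlier existence theorem for a general quantum reduction, and of no classification of the $N=2$ structures.

We prove three results, each at every non-critical level.

1. We describe all $N=2$ structures extending the $N=1$ structure of any reduction (Theorem 1).
2. We decide their existence for all basic Lie superalgebras and all $osp(1|2)$ embeddings (Theorem 2).
3. We find all reductions without spin $1/2$ fields that have more than two supersymmetries (Theorem 3).

The method is to read off the second supersymmetry from the Miura map in spins $1$ and $3/2$. The operator products of the $W$-algebra are never needed.

Section 2 classifies the $N=2$ structures of a quantum current algebra, and Section 3 determines which of them survive the reduction. Section 4 treats the examples of [1]. Section 5 covers all basic superalgebras and the $N=4$ series, and Section 6 lists open problems. The Appendices contain the representation theory we use and a lemma on the Miura map.

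## 2. Quantum N=2 Current Algebra

Consider a vertex superalgebra graded by spins in $\frac12\mathbb Z_{\ge0}$, with only the vacuum in spin $0$. Fix an $N=1$ superconformal vector $G$, so that $[G_\lambda G]=2L+\frac c3\lambda^2$, and put $D=G_{-1/2}$.

An *$N=2$ structure* is a decomposition $G=G^++G^-$ into primary fields, together with an even primary field $J$ of spin $1$, such that

$$
\begin{gathered}
{}[J_\lambda G^\pm]=\pm G^\pm,\qquad [J_\lambda J]=\tfrac c3\lambda,\qquad [G^\pm{}_\lambda G^\pm]=0,\\
[G^+{}_\lambda G^-]=L+(\tfrac12\partial+\lambda)J+\tfrac c6\lambda^2 .
\end{gathered}\tag{2.1}
$$

It is determined by $J$, which we call an *$N=2$ current*. The derivatives $D^\pm=G^\pm_{-1/2}$ then promote every field to an $N=2$ superfield, and $J$ becomes the $N=2$ stress tensor. Versions of the following criterion appear in [9, 13].

**Lemma 1.** *An even field $J$ of spin $1$ is an $N=2$ current if and only if $G_{1/2}J=0$ and $J_0^2G=G$.*

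*Proof.* Necessity follows from (2.1). Suppose $G_{1/2}J=0$. Then $L_1J=G_{1/2}^2J=0$, and skew-symmetry gives $J_0L=J_0J=J_1G=0$ and $J_0G=-DJ$. The $N=1$ commutation relations then give

$$[G_\lambda J_0G]=-(\partial+2\lambda)J.\tag{2.2}$$

If also $J_0^2G=G$, the fields $G^\pm=\frac12(G\pm J_0G)$ are primary of charge $\pm1$ and are killed by $J_1$. Since $[G_\lambda G]$ is neutral, $[G^\pm{}_\lambda G^\pm]=0$. Half the difference of $[G_\lambda G]$ and (2.2) is the last relation of (2.1). Applying $J_1$ to $G_{1/2}J_0G=-2J$ gives $J_1J=c/3$. ∎

Let $\mathfrak a$ be a finite-dimensional Lie superalgebra with a nondegenerate even supersymmetric invariant form, and let $\kappa\ne0$. The $N=1$ current algebra $\mathcal V(\mathfrak a)$ [15] is generated by spin $1/2$ fields $\bar a$, of parity opposite to $a\in\mathfrak a$, and by currents $a=D\bar a$:

$$
[\bar a_\lambda\bar b]=(-1)^{|a|}\kappa(a|b),\qquad [a_\lambda\bar b]=(-1)^{|a|}\overline{[a,b]},\qquad [a_\lambda b]=[a,b]+\kappa\lambda(a|b).
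$$

For a skew endomorphism $Y$ of $\mathfrak a$, let $B_Y$ be the unique bilinear in the $\bar a$ with $(B_Y)_0\bar a=(-1)^{|Y|}\overline{Ya}$. The currents $\hat a=a-B_{\operatorname{ad}a}$ commute with all $\bar b$. Every even field of spin $1$ is uniquely of the form $B_I+v$, with $I$ and $v\in\mathfrak a$ even.

Call a superconformal vector $G\in\mathcal V(\mathfrak a)$ *standard* if $G_{-1/2}=D$ and the $\bar a$ have spin $1/2$. The spin $3/2$ space is the direct sum of the spans of the $\bar a\hat b$, the $\bar a\bar b\bar c$ and the $\partial\bar a$. The equation $G_{-1/2}\bar a=\hat a+B_{\operatorname{ad}a}$ therefore forces

$$G=\Gamma(1)+\Omega+\partial\bar w,\qquad \Gamma(Y)=\sum_i\overline{Ya_i}\,\hat a^i .\tag{2.3}$$

Here $a_i,a^i$ are suitably normalized dual bases, and $\Omega$ is the cubic term, whose coefficients are a nonzero multiple of $([a,b]|c)$.

A *Manin triple* is a decomposition $\mathfrak a=\mathfrak a^+\oplus\mathfrak a^-$ into isotropic graded subalgebras. Its *involution* is the skew map $I$ equal to $\pm1$ on $\mathfrak a^\pm$. The construction in the next statement is that of [12]. We need it with its converse and with an arbitrary term $\partial\bar w$.

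**Proposition 2.** *For a standard $G$, the $N=2$ currents of $\mathcal V(\mathfrak a)$ are exactly the fields*

$$J_I=B_I-DG_{1/2}B_I,\tag{2.4}$$

*where $I$ is the involution of a Manin triple.*

*Proof.* We have $G_{1/2}v=\bar v$ for $v\in\mathfrak a$. Hence, for any even skew $I$, (2.4) is the only field $J=B_I+v$ killed by $G_{1/2}$. Skew-symmetry gives $v_0G=-Dv+\partial\bar v=0$. With $S=(B_I)_0$ it follows that

$$J_0G=SG,\qquad J_0^2G=S^2G+(B_{[\operatorname{ad}v,I]})_0\,G.\tag{2.5}$$

Suppose $J_0^2G=G$. The $\Gamma$-component of this equation is $I^2+[\operatorname{ad}v,I]=1$. The first term is symmetric and the second is skew, so $I^2=1$ and $[\operatorname{ad}v,I]=0$. The eigenspaces $\mathfrak a^\pm$ of $I$ are then maximal isotropic.

The cubic component is now $S^2\Omega=\Omega$. On cubic terms $S$ has eigenvalues $\pm1,\pm3$, so this says that $([a,b]|c)$ vanishes on $\mathfrak a^+$ and on $\mathfrak a^-$. Equivalently, both are subalgebras.

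Conversely, let $I$ come from a Manin triple. Then $S^2G=G$ by (2.3), so $G=G^++G^-$ with $SG^\pm=\pm G^\pm$. Skew-symmetry gives $X_{1/2}X=0$ for every odd $X$ of spin $3/2$. Thus (2.2) yields

$$-2J=G_{1/2}(G^+-G^-)=G^-_{1/2}G^+-G^+_{1/2}G^- ,$$

and so $SJ=0$. On the other hand, $SJ=S(\hat v+B_{\operatorname{ad}v})=B_{[I,\operatorname{ad}v]}$. The last term of (2.5) therefore vanishes, and $J_0^2G=G$. ∎

For $a\in\mathfrak a^\pm$, the field $D^\pm\bar a$ is the part of $\hat a+B_{\operatorname{ad}a}$ with $S$-eigenvalue $\pm2$. It is bilinear in the supercurrents of $\mathfrak a^\pm$. These are the nonlinear chirality constraints of [1, 6], here as identities between quantum fields.

## 3. Hamiltonian Reduction

Let $\mathfrak g$ be one of $sl(m|n)$ with $m\neq n$, $psl(n|n)$, $osp(m|2n)$, $D(2,1;\alpha)$, $G(3)$, $F(4)$. We also allow an added even centre $\mathbb C^r$, which tensors the $W$-algebra with $r$ free $N=1$ multiplets. The rank of $\mathfrak g$ means the rank of $\mathfrak g_{\bar0}$, including $r$. We assume $\kappa=k+h^\vee\ne0$.

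Fix an $osp(1|2)$ subalgebra. Its Cartan generator $x$ gives a grading $\mathfrak g=\bigoplus_{j\in\frac12\mathbb Z}\mathfrak g_j$, and its odd generators are $e\in\mathfrak g_{1/2}$ and $f\in\mathfrak g_{-1/2}$. Put $F=\frac12[f,f]$, and let $\mathfrak g^\natural$ be the centralizer of $osp(1|2)$. By Appendix A,

$$
\mathfrak g_1=[e,\mathfrak g_{1/2}],\qquad \mathfrak g_{-1/2}=[f,\mathfrak g_0],\qquad \mathfrak g^\natural=\ker\operatorname{ad}f|_{\mathfrak g_0},\qquad \mathfrak g_0=\mathfrak g^\natural\oplus[f,\mathfrak g_{1/2}].\tag{3.1}
$$

Also, $\operatorname{ad}e$ is injective on $\mathfrak g_{-1/2}$ and $\operatorname{ad}f$ is injective on $\mathfrak g_{1/2}$. For odd $u,u'\in\mathfrak g_{-1/2}$ and $n,n'\in\mathfrak g_{1/2}$, invariance of the form gives

$$([u,n]\,|\,[u',n'])+([u',n]\,|\,[u,n'])=(-1)^{|n|}([n,n']\,|\,[u,u']).\tag{3.2}$$

By (3.1), the left side vanishes for all $n,n'$ exactly when $[u,u']=0$.

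We use the following description of the BRST cohomology $\mathcal W=\mathcal W^k(\mathfrak g,f)$ from [4, 5]. The BRST complex is quasi-isomorphic to a subcomplex freely generated by two kinds of superfields. The first are ghost-modified supercurrents, which generate $\mathcal V(\mathfrak g_{\le0})$. The second are the ghosts of $\mathfrak g_{>0}$.

Using the invariant form, collect them into odd elements $\mathcal A=\sum_{j\ge0}\mathcal A_j$ and $\mathcal C=\sum_{j>0}\mathcal C_j$. Here $\mathcal A_j$ and $\mathcal C_j$ take values in $\mathfrak g_j$ and have spins $j+\frac12$ and $j$. The components of $\mathcal A$ and $\mathcal C$ have regular operator products with each other. The differential anticommutes with $D$ and acts as a gauge variation,

$$Q\mathcal A=-\kappa D\mathcal C-[\mathcal C,f+\mathcal A].\tag{3.3}$$

The signs depend on how the generators and $f$ are normalized. We use only that the coefficients are nonzero.

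The algebra $\mathcal W$ is the kernel of $Q$ on $\mathcal V(\mathfrak g_{\le0})$. It has a superconformal vector $G$ [5], with central charge

$$c=\Big(\frac32-\frac{h^\vee}\kappa\Big)\operatorname{sdim}\mathfrak g-12\kappa(x|x)+\sum_{j>0}(12j-3)\operatorname{sdim}\mathfrak g_j \tag{3.4}$$

for $r=0$. Setting $\mathcal A_j=0$ for $j>0$ defines the Miura homomorphism $\mu:\mathcal W\to\mathcal V(\mathfrak g_0)$. Appendix B shows that $\mu(G)$ is standard.

Call an even skew endomorphism $I$ of $\mathfrak g_0$ *adapted* if there is an odd $u\in\mathfrak g_{-1/2}$ with

$$I[f,n]=[u,n]\qquad\text{for all }n\in\mathfrak g_{1/2}.\tag{3.5}$$

Taking $n=e$ shows that $u$ is unique.

**Lemma 3.** *(a) The bilinear $B_I$ occurs in the Miura image of an even spin $1$ field of $\mathcal W$ if and only if $I$ is adapted. (b) The map $\mu$ is injective in spins $\le3/2$.*

*Proof.* The general even spin $1$ field of $\mathcal V(\mathfrak g_{\le0})$ is

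$$X=-(u|\mathcal A_{1/2})+(v|D\mathcal A_0)+\tfrac12(\mathcal A_0|I\mathcal A_0),\tag{3.6}$$

with $u\in\mathfrak g_{-1/2}$ odd, $v\in\mathfrak g_0$ even, and $I$ even and skew. The last two terms are fixed nonzero multiples of $v$ and $B_I$. From (3.3),

$$Q\mathcal A_0=-[\mathcal C_{1/2},f],\qquad Q\mathcal A_{1/2}=-\kappa D\mathcal C_{1/2}-[\mathcal C_1,f]-[\mathcal C_{1/2},\mathcal A_0].$$

No reordering terms arise at this spin, and we find

$$QX=([f,v]-\kappa u\,|\,D\mathcal C_{1/2})-([u,f]\,|\,\mathcal C_1)+(I[f,\mathcal C_{1/2}]-[u,\mathcal C_{1/2}]\,|\,\mathcal A_0).$$

So $X\in\mathcal W$ exactly when (3.5) holds and

$$[u,f]=0,\qquad [f,v]=\kappa u.\tag{3.7}$$

Given (3.5), the first equation follows from (3.2) and the skewness of $I$. The second can be solved for $v$ by (3.1). This proves (a).

For (b), spin $1/2$ is clear. In spin $1$, an element of $\ker\mu$ has the form $(u|\mathcal A_{1/2})$, and the coefficient of $D\mathcal C_{1/2}$ in its variation gives $u=0$. In spin $3/2$, an element of $\ker\mu$ has the form

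$$X=(a|\mathcal A_1)+(u|D\mathcal A_{1/2})+(Y\mathcal A_0|\mathcal A_{1/2}).$$

In $QX$, only the second term produces $\mathcal C_{1/2}D\mathcal A_0$. Hence $[u,\mathfrak g_{1/2}]=0$, so $u=0$. The terms $(D\mathcal C_{1/2})\mathcal A_0$ now give $\kappa Y=0$. Finally, the terms $D\mathcal C_1$ give $\kappa a=0$. ∎

A *splitting* of $f$ is a decomposition $f=f^++f^-$ into odd elements of $\mathfrak g_{-1/2}$ with $[f^+,f^+]=[f^-,f^-]=0$.

**Theorem 1.** *The $N=2$ structures of $(\mathcal W,G)$ are in one-to-one correspondence with the pairs consisting of a splitting of $f$ and a Manin triple $\mathfrak g_0=\mathfrak g_0^+\oplus\mathfrak g_0^-$ such that*

$$[f^\pm,\mathfrak g_{1/2}]\subset\mathfrak g_0^\pm.\tag{3.8}$$

*The $N=2$ current is characterized by $\mu(J)=J_I$, where $I$ is the involution of the triple.*

*Proof.* Let $J$ be an $N=2$ current of $\mathcal W$. By Proposition 2, $\mu(J)=J_I$ for a Manin triple. By Lemma 3, $I$ is adapted and determines $J$.

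Conversely, let $I$ be the involution of a Manin triple and suppose it is adapted. Choose $X\in\mathcal W$ of spin $1$ whose image has bilinear part $B_I$, and put $J=X-DG_{1/2}X$. Then $G_{1/2}J=0$, and the bilinear part of $\mu(J)$ is still $B_I$. Therefore $\mu(J)=J_I$, and $\mu(J_0^2G-G)=0$. By Lemmas 3(b) and 1, $J$ is an $N=2$ current.

It remains to rewrite (3.5). Since $I^2=1$, it is equivalent to (3.8) with $f^\pm=\frac12(f\pm u)$. The isotropy of $\mathfrak g_0^\pm$ and (3.2) then give $[f^\pm,f^\pm]=0$. ∎

The answer does not depend on $k$. The Miura map preserves $J$, so it expresses the fields of $\mathcal W$ through the constrained $N=2$ supercurrents of $\mathfrak g_0$.

**Lemma 4.** *A splitting of $f$, together with $osp(1|2)$, generates a subalgebra $\mathfrak s\cong sl(2|1)$. Every $sl(2|1)$ containing $osp(1|2)$ arises in this way.*

*Proof.* The element $u=f^+-f^-$ satisfies $[f,u]=0$ and $[u,u]=-[f,f]\ne0$. It therefore generates an $osp(1|2)$-module $U\cong R_{1/2}$. The module $\Lambda^2U$ is the irreducible adjoint module, so $[U,U]=osp(1|2)$, and this bracket is unique up to scale. Thus $osp(1|2)\oplus U\cong sl(2|1)$.

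Conversely, the odd part of $sl(2|1)$ is the sum of two abelian submodules for the even part. The components of $f$ in them form a splitting. ∎

Let $\mathfrak c$ be the centralizer of $\mathfrak s$, and put $\mathfrak m^\pm=[f^\pm,\mathfrak g_{1/2}]$.

**Proposition 5.** *Suppose the form is nondegenerate on $\mathfrak c$. Then the triples satisfying (3.8) are exactly $\mathfrak g_0^\pm=\mathfrak c^\pm\oplus\mathfrak m^\pm$, where $\mathfrak c=\mathfrak c^+\oplus\mathfrak c^-$ is a Manin triple.*

*Proof.* By (3.2), $\mathfrak m^\pm$ is isotropic. Its orthogonal complement in $\mathfrak g_0$ is the subalgebra $\mathfrak z^\pm=\ker\operatorname{ad}f^\pm|_{\mathfrak g_0}$, in which $\mathfrak m^\pm$ is an ideal. By (3.1), $\mathfrak z^+\cap\mathfrak z^-=\mathfrak c$.

Hence $\mathfrak m^++\mathfrak m^-=\mathfrak c^\perp$ and $\mathfrak m^+\cap\mathfrak m^-\subset\mathfrak c\cap\mathfrak c^\perp=0$. It follows that

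$$\mathfrak g_0=\mathfrak c\oplus\mathfrak m^+\oplus\mathfrak m^-,\qquad \mathfrak z^\pm=\mathfrak c\oplus\mathfrak m^\pm.\tag{3.9}$$

An isotropic subspace containing $\mathfrak m^\pm$ lies in $\mathfrak z^\pm$, so it equals $\mathfrak c^\pm\oplus\mathfrak m^\pm$ for an isotropic $\mathfrak c^\pm\subset\mathfrak c$. It is a subalgebra exactly when $\mathfrak c^\pm$ is. ∎

## 4. Examples: sl(2|1) and sl(3|2)

For $\mathfrak g=sl(2|1)$ we have $\mathfrak c=0$, and $\mathfrak m^\pm$ are the two null lines of the Cartan subalgebra. Let $\psi^\pm$ be the corresponding fermions, with $[\psi^+{}_\lambda\psi^-]=1$. Writing $\bar w=a\psi^++b\psi^-$ in (2.3), formula (2.4) becomes

$$\mu(J)=\;:\!\psi^+\psi^-\!:-\,aD\psi^++bD\psi^-,\qquad c=3-6ab=3-6\kappa .$$

This is the quantum form of the Miura realization in Section 4 of [1].

The superalgebra $sl(3|2)$ has three $osp(1|2)$ embeddings. Table 1 lists the decomposition of $\mathbb C^{3|2}$, the centralizer of the $sl(2|1)$ that preserves each summand, and the central charge for the supertrace form.

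**Table 1**

| Summands | $\mathfrak c$ | $c$ | Classical SCA in [1] |
|---|---|---|---|
| $(3\vert2)$ | $0$ | $6-18\kappa$ | $N=2$ $W_3$ |
| $(2\vert1)+(1\vert0)+(0\vert1)$ | $gl(1\vert1)$ | $3-6\kappa$ | $N=2$ $u(2\vert1)$ |
| $(1\vert2)+(1\vert0)+(1\vert0)$ | $gl(2)$ | $6\kappa-9$ | $N=2$ $u(3)$ |

Both $gl(1|1)$ and $gl(2)$ have Manin triples. Take the upper or the lower triangular root vector together with one of the two null lines of the Cartan subalgebra. So all three reductions are $N=2$ superconformal at the quantum level. In the last two rows, the leading terms $c/3\sim\mp2\kappa$ and the spin $1/2$ current algebras agree with [1].

Not every $sl(2|1)$ subalgebra gives an $N=2$ structure. Let $sl(2|1)$ act on $\mathbb C^{3|2}$ as $T_{1/2}\oplus\mathbb C$, in the notation of Appendix A. On $T_{1/2}$ both $f^+$ and $f^-$ are exact differentials. The projector onto $T_{1/2}$ then lies in $\mathfrak m^+\cap\mathfrak m^-$, so (3.8) cannot hold.

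## 5. Hamiltonian Reductions of the Basic Lie Superalgebras

For $osp(m|2n)$, decompose the defining module as $V=\bigoplus_jR_j\otimes M_j$, taking the weight zero vector of each $R_j$ to be even. Then $M_j$ is an orthosymplectic superspace, of some dimension $(p_j|2q_j)$. These numbers determine $V$, with its $osp(1|2)$ action, up to isometry.

**Theorem 2.** *The algebra $(\mathcal W,G)$ has an $N=2$ structure if and only if $\mathfrak g$ has even rank and $f$ splits. The element $f$ splits in exactly the following cases:*

- *for $sl(m|n)$ and $psl(n|n)$, always;*
- *for $osp(m|2n)$, when*
$$p_j=0\ \Longrightarrow\ \sum_{i>j}p_i\ \text{is even}\qquad\text{for all }j\in\tfrac12\mathbb Z_{\ge0};\tag{5.1}$$
- *for $D(2,1;\alpha)$, $G(3)$ and $F(4)$, when $F$ lies in one simple ideal of $\mathfrak g_{\bar0}$.*

Thus every reduction of $psl(n|n)$, and of $sl(m|n)$ with $m+n$ odd, is $N=2$ superconformal. No reduction of $D(2,1;\alpha)$ or $G(3)$ is. When the rank is odd and $f$ splits, adding one free multiplet gives an $N=2$ structure.

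The proof occupies the rest of this introduction and Subsections 5.1–5.3. The even part of $\mathfrak g_0$ is reductive of the same rank as $\mathfrak g$, so its dimension has the parity of that rank. A Manin triple forces this dimension to be even. With Theorem 1, this proves necessity.

For sufficiency, call $\mathfrak c$ *triangular* if it is nondegenerate and $\mathfrak c=\mathfrak c_+\oplus\mathfrak t\oplus\mathfrak c_-$, where $\mathfrak c_\pm$ are isotropic subalgebras and $\mathfrak t$ is an even abelian subalgebra that normalizes them and is orthogonal to them. By (3.9),

$$\dim\mathfrak t\equiv\operatorname{rank}\mathfrak g\pmod 2.\tag{5.2}$$

If the rank is even, split $\mathfrak t$ into isotropic halves $\mathfrak t^\pm$. Then $\mathfrak c_\pm\oplus\mathfrak t^\pm$ is a Manin triple, and Proposition 5 applies.

It remains to decide when $f$ splits, and in each such case to find a splitting with triangular centralizer. A centre $\mathbb C^r$ simply joins $\mathfrak t$, so we take $r=0$.

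### 5.1 sl(m|n) and psl(n|n)

An embedding of $osp(1|2)$ in $psl(n|n)$ lifts to $sl(n|n)$ by complete reducibility. So in both cases the defining module is $V=\bigoplus R_j\otimes M_j$. Extend each $R_j$ to the $sl(2|1)$-module $A_j$ of Appendix A. By Lemma 4, $f$ splits.

The centralizer of this $sl(2|1)$ in $gl(V)$ is $\bigoplus gl(M_j)$. The supertrace form is nondegenerate on it, because $\operatorname{sdim}A_j=\pm1$. We obtain $\mathfrak c$ by taking the orthogonal complement of the identity and, for $psl(n|n)$, dividing by the identity. The quotient creates no further centralizer, since $sl(2|1)$ is perfect.

Both operations preserve nondegeneracy. The upper triangular, diagonal and lower triangular matrices show that $\mathfrak c$ is triangular.

### 5.2 osp(m|2n)

Put $P_j=\sum_{i\ge j}p_i$. Suppose first that $f$ splits and that $p_j=0$.

The even elements of $\mathfrak s$ have integer grade and the odd ones have half-integer grade. Hence $\mathfrak s$ preserves $\bigoplus_iR_i\otimes(M_i)_{\bar0}$. Since $\mathfrak s=osp(1|2)\oplus R_{1/2}$, its action changes the label $i$ by at most $\frac12$. As $p_j=0$, it also preserves

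$$U=\bigoplus_{i>j}R_i\otimes(M_i)_{\bar0}.$$

The weight zero part $U_0$ is a nondegenerate quadratic space of dimension $P_{j+1/2}$. Because $U$ has no trivial summand,

$$U_0=fU_{1/2}=f^+U_{1/2}+f^-U_{1/2}.$$

Both terms are isotropic, since $(f^\pm)^2=0$. Each has dimension at most $\frac12\dim U_0$, so $\dim U_0$ is even. This proves (5.1).

Conversely, assume (5.1). Let $E=\{j\ge\frac12: P_j\text{ is odd}\}$, and let $d_j$ be the number of elements of $E$ in $\{j,j+\frac12\}$. For $j>0$ we have $d_j\equiv p_j\pmod 2$.

We claim that $d_j\le p_j$ for all $j\geq0$. For $j>0$, parity leaves only the case $d_j=2$, $p_j=0$ to exclude. For $j=0$, only $d_0=1$, $p_0=0$ must be excluded. Both contradict (5.1).

We can therefore form the orthosymplectic $sl(2|1)$-module

$$
\bigoplus_{j\in E}T_j\ \oplus\ \bigoplus_{j>0}\big(A_j\otimes N_j\oplus(A_j\otimes N_j)^*\big)\ \oplus\ N_0,\tag{5.3}
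$$

where $\dim N_j=(\frac12(p_j-d_j)\,|\,q_j)$ for $j>0$, and $N_0$ is a trivial module of dimension $(p_0-d_0\,|\,2q_0)$. Since $T_j$ restricts to $R_j\oplus R_{j-1/2}$, this module is isometric to $V$ over $osp(1|2)$. So $f$ splits.

Each $T_j$ occurs only once, and scalars on it are not skew. Therefore

$$\mathfrak c=osp(N_0)\oplus\bigoplus_{j>0}gl(N_j).$$

On each summand the form is a nonzero multiple of its own supertrace form, so $\mathfrak c$ is triangular.

### 5.3 The exceptional superalgebras

Here $\mathfrak g_{\bar0}=sl(2)\oplus\mathfrak g'$ and $\mathfrak g_{\bar1}=\mathbb C^2\otimes Z$, where $Z$ is an orthogonal $\mathfrak g'$-module. An element $\epsilon\otimes s$ commutes with itself when $s$ is null. For $D(2,1;\alpha)$, any of the three simple ideals can serve as the first summand.

Suppose $F$ lies in a simple ideal. Then $x$ lies in the same ideal.

- If the ideal is the first summand, then $\mathfrak g_{-1/2}=\epsilon\otimes Z$ and $f=\epsilon\otimes s$. Write $s$ as a sum of two null vectors.
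- Otherwise $f=\epsilon_1\otimes s_1+\epsilon_2\otimes s_2$. The $s_i$ have weight $-\frac12$ and so are null.

In both cases $f$ splits.

Conversely, let $f=f^++f^-$ be a splitting. These superalgebras have defect one, so by [16] every nonzero self-commuting odd element is conjugate to an isotropic root vector. The isotropic roots are the extreme weights of $\mathfrak g_{\bar1}$. Each line $\mathbb Cf^\pm$ is therefore fixed by a Borel subgroup of the even group.

Any two Borel subgroups share a maximal torus. So $f^+$ and $f^-$ are root vectors for one Cartan subalgebra, with isotropic roots $\alpha^\pm$. As $F=[f^+,f^-]$ is nonzero and nilpotent, $\alpha^++\alpha^-$ is an even root. In particular, $F$ lies in a simple ideal.

In the three root systems it follows that $(\alpha^+|\alpha^-)\ne0$ and that $\alpha^+-\alpha^-$ is not a root. The root vectors of $\pm\alpha^+,\pm\alpha^-$ thus generate an $sl(2|1)$, which contains an $osp(1|2)$ with the same $f$. Two $osp(1|2)$ embeddings with the same $f$ are conjugate [17], so we may take it to be the given one.

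The centralizer of this $sl(2|1)$ is the sum of $\mathfrak t=\ker\alpha^+\cap\ker\alpha^-$ and some root spaces. It is stable under the Chevalley automorphism, and the form is nondegenerate on $\mathfrak t$. Hence it is triangular, with $\dim\mathfrak t=\operatorname{rank}\mathfrak g-2$. This completes the proof of Theorem 2. ∎

### 5.4 New extended N=2 SCAs

The spin $1/2$ fields of $\mathcal W$ are labelled by $\mathfrak g^\natural$. When $\mathfrak g^\natural=0$, the algebra $\mathcal W$ is the ordinary $W$-algebra of the even nilpotent $F$, with no free fields added (see [10, Section 3.2] and references there).

**Corollary 6.** *The reductions with $\mathfrak g^\natural=0$ that have an $N=2$ structure are:*

1. *$sl(n+1|n)$ with $V$ irreducible;*
2. *$psl(n|n)$ with $V=R_i\oplus R_j$ and $i\ne j$;*
3. *$osp(V)$, where $V$ is a sum of modules $T_j$ and at most one trivial module, and no $R_i$ occurs twice.*

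*Proof.* In type $A$, cases 1 and 2 are exactly those with $\mathfrak g^\natural=0$, and the rank is even.

For $osp(V)$, the condition $\mathfrak g^\natural=0$ means $p_j\le1$ and $q_j=0$ for all $j$. If (5.1) holds, (5.3) takes the form in case 3. Conversely, in case 3 we have $\mathfrak c=0$, so Proposition 5 applies.

Among the exceptional superalgebras only $F(4)$ has even rank. There a splitting implies $\mathfrak g^\natural\supset\mathfrak t\neq0$. ∎

Case 3 answers the orthosymplectic question of [1]. Apart from $osp(2|2)$, the principal reductions violate (5.1). However, $V=T_{n/2}$ gives an $N=2$ reduction of $osp(2n|2n)$ for every $n$.

For $n\ge2$ this $sl(2|1)$ acts irreducibly on $V$. It therefore does not lie in a sum of regular $sl(p|p\pm1)$ and $osp(2|2)$ subalgebras, and is absent from the list in [7].

The first new member is $sl(2|1)\subset osp(4|4)$, acting in its adjoint representation. There $\mathfrak g=R_{1/2}\oplus3R_1\oplus2R_{3/2}$. The generators of $\mathcal W$ have the spins of the $N=2$ stress tensor and of two $N=2$ multiplets of spin $3/2$.

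### 5.5 N=4 SCAs from psl(2n|2n)

We say that $\mathcal W$ has *more than two supersymmetries* if there are fields $J,J'$ such that $aJ+bJ'$ is an $N=2$ current whenever $a^2+b^2=1$. This holds when $G$ is one of the supercurrents of an $N=3$ or $N=4$ SCA.

**Theorem 3.** *Let $\mathfrak g^\natural=0$. Then $\mathcal W$ has more than two supersymmetries if and only if $\mathfrak g=psl(2n|2n)$ and $V=R_{n/2}\oplus R_{(n-1)/2}$ for some $n\ge1$. In that case $G$ belongs to a small $N=4$ SCA inside $\mathcal W$.*

*Proof.* Let $\mathfrak k$ be the even part of the centralizer of $sl(2)\subset osp(1|2)$. Since $\mathfrak g^\natural=0$, the vector $v$ in (3.6) determines $u$ and $I$, by (3.1), (3.5) and (3.7). By (3.2), the only condition on $v$ is $[F,v]=0$, that is, $v\in\mathfrak k$.

So the even spin $1$ fields of $\mathcal W$ are the fields $X(v)$, $v\in\mathfrak k$, whose Miura image is $v$ plus a bilinear. A zero mode product involving a bilinear is again bilinear. Hence

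$$X(v)_0X(v')=X([v,v']).\tag{5.4}$$

*Necessity.* We have $(J_0J'_0+J'_0J_0)G=0$. If $\mathfrak k$ were abelian, $J_0$ and $J_0'$ would commute, and we would get $G=J_0^2J_0'^2G=0$. So $\mathfrak k$ is non-abelian.

Now use Corollary 6, recalling that $R_j$ contains the $sl(2)$ spins $j$ and $j-\frac12$. In case 1 no spin is repeated, so $\mathfrak k$ is abelian. In case 3 each spin has an orthogonal multiplicity space of dimension at most two, so $\mathfrak k$ is a sum of copies of $so(2)$. In case 2 a spin is repeated only if $|i-j|=\frac12$. This is the stated series.

*Sufficiency.* Take the supersymmetric power $V=S^n(\mathbb C^{2|2})$. Under $sl(2|1)\subset sl(2|2)$ it equals $A_{n/2}\oplus A_{(n-1)/2}$. So the given $osp(1|2)$ lies in a subalgebra $psl(2|2)\subset psl(2n|2n)$.

The even part of $psl(2|2)$ contains a second $sl(2)$, commuting with $x$ and $F$. View its elements $y$ as $2\times2$ matrices and define $q$ by $y^2=q(y)1$. On the odd part of $psl(2|2)$ we have $(\operatorname{ad}y)^2=q(y)$.

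For $q(y)=1$, the elements $f^\pm=\frac12(f\pm[y,f])$ have $y$-charge $\pm1$. Their squares have charge $\pm2$ and are multiples of the neutral element $F$, so they vanish. Thus we have a splitting, and its centralizer is zero.

By Theorem 1 and Proposition 5 it gives an $N=2$ current. By (3.7) this current is $J(y)=\gamma X(y)$, with $\gamma\ne0$ independent of $y$. Extending linearly,

$$J(y)_0^2\,G=q(y)G\qquad\text{for all }y .$$

The operators $J(y)_0^2-q(y)$ span a space stable under commutators with the $J(y')_0$. They therefore vanish on the whole $sl(2)$-module generated by $G$. On this module $X(y)_0$ has only the eigenvalues $\pm\gamma^{-1}$ when $q(y)=1$. So the module is a sum of doublets and $\gamma=\pm1$. Changing the sign of $J$ if necessary, we take $\gamma=1$.

Put $G(1)=G$ and $G(y)=J(y)_0G$, and extend linearly to all $2\times2$ matrices $a$. On doublets the $J(y)_0$ multiply like the matrices $y$. Also $J(y)_1$ kills $G$, and hence, by equivariance, every $G(a)$. Together with (2.1), (2.2) and (5.4), this gives

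$$
\begin{gathered}
{}[J(y)_\lambda G(a)]=G(ya),\qquad [J(y)_\lambda J(y')]=J([y,y'])+\tfrac c3\,q(y,y')\lambda,\\
[G_\lambda G(y)]=-(\partial+2\lambda)J(y),
\end{gathered}
$$

where $q(y,y')$ is the bilinear form of $q$. Applying $J(y)_0$ to the last relation, written for $y'$, yields

$$[G(y)_\lambda G(y')]=-q(y,y')\big(2L+\tfrac c3\lambda^2\big)-\tfrac12(\partial+2\lambda)J([y,y']).$$

The four supercurrents are independent, since $G_{1/2}G=0$ and $G_{1/2}G(y)=-2J(y)$. These are the relations of the small $N=4$ SCA. ∎

For the supertrace form on $S^n(\mathbb C^{2|2})$ we have $h^\vee=0$, $\operatorname{sdim}\mathfrak g=-2$ and $(x|x)=n/2$. Also $\sum_{j>0}\operatorname{sdim}\mathfrak g_j=1-4n$ and $\sum_{j>0}j\operatorname{sdim}\mathfrak g_j=-n$. Formula (3.4) gives

$$c=-6(nk+1).$$

For $n=1$ this is the known reduction of $psl(2|2)$ to the small $N=4$ SCA [18]. For $n\ge2$ we obtain extensions of that algebra at every level $k\neq0$.

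## 6. Conclusion and outlook

The second supersymmetry of a quantum reduction is governed by finite-dimensional data: a splitting of the constraint and a compatible Manin triple in grade zero. This gives a complete answer for all basic superalgebras, all $osp(1|2)$ embeddings and all non-critical levels.

Our results concern structures that extend the canonical $G$. They do not cover reductions that are not based on an $osp(1|2)$ embedding, such as $N=2$ $W_3^{(2)}$ and the two five-constraint reductions of [1]. Our BRST complex has only $N=1$ supersymmetry manifest. The $N=2$ superfields appear in the reduced algebra and in its Miura realization.

Theorem 1 reduces the classification of $N=3$ and $N=4$ symmetry for $\mathfrak g^\natural\ne0$ to a problem about families of Manin triples, which we have not solved. It would also be useful to know whether the algebras of Theorem 3 are truncations of the small $N=4$ $\mathcal W_\infty$ algebra of [19].

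## Appendix A: Modules of osp(1|2) and sl(2|1)

We use the following standard facts [20].

Finite-dimensional $osp(1|2)$-modules are completely reducible. The irreducible module $R_j$, $j\in\frac12\mathbb Z_{\ge0}$, has a basis of weights $-j,-j+\frac12,\dots,j$ and alternating parity. The generators $e$ and $f$ send each basis vector to a nonzero multiple of its neighbour, when there is one. This gives (3.1).

Each $R_j$ has a unique invariant form up to scale, and it is supersymmetric when the weight zero vector is even. The product $R_{1/2}\otimes R_i$ contains only modules $R_l$ with $|l-i|\le\frac12$. The exterior square $\Lambda^2R_{1/2}=R_1$ is the adjoint module.

Two families of irreducible $sl(2|1)$-modules are needed, with a parity shift where required.

- The atypical module $A_j=S^{2j}(\mathbb C^{2|1})$ restricts to $R_j$. It is not self-dual for $j>0$.
- The typical module $T_j$, $j\ge\frac12$, has highest spin $j$, zero baryon number and dimension $8j$. It is self-dual and restricts to $R_j\oplus R_{j-1/2}$. Its weight zero vectors all have the same parity. Taking them even makes its invariant form supersymmetric.

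## Appendix B: The Miura image of G

The full BRST complex $\mathcal K$ is graded by $\operatorname{ad}x$, with the ghost of $\mathfrak g_j$ in degree $-j$. Its differential is $Q=Q_0+Q_f$, where the two terms have degrees $0$ and $-\frac12$.

The proof in [4] that the subcomplex of Section 3 carries all the cohomology applies equally to $Q_0$. That subcomplex lies in degrees $\le0$, and its degree zero part is $\mathcal V(\mathfrak g_0)$. Hence the $Q_0$-cohomology of $\mathcal K$ vanishes in positive degrees and equals $\mathcal V(\mathfrak g_0)$ in degree zero.

The superconformal vector $G_{\mathcal K}$ of [5] has degree zero. Its mode $(G_{\mathcal K})_{-1/2}$ is $D$, and it assigns spin $1/2$ to $\mathcal A_0$. The vector $G\in\mathcal V(\mathfrak g_{\le0})$ represents its class, so $G_{\mathcal K}-G=Qb$ for some $b$.

If the top component of $b$ has positive degree, it is $Q_0$-closed and so equals $Q_0b'$. Replacing $b$ by $b-Qb'$ lowers the top degree. We may thus assume that $b$ lies in degrees $\le0$. Taking degree zero parts gives

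$$G_{\mathcal K}-\mu(G)=Q_0b_0 .$$

The modes of $G_{\mathcal K}$ and $\mu(G)$ therefore act identically on the $Q_0$-cohomology, and so do the modes of their stress tensors. In degree zero this says that $\mu(G)_{-1/2}=D$ on $\mathcal V(\mathfrak g_0)$ and that the generators $\bar a$ have spin $1/2$. So $\mu(G)$ is standard.

## References

1. C. Ahn, E. Ivanov, A. Sorin, hep-th/9508005.
2. F. Delduc, E. Ragoucy, P. Sorba, Commun. Math. Phys. 146 (1992) 403.
3. J. O. Madsen, E. Ragoucy, Nucl. Phys. B429 (1994) 277.
4. A. Molev, E. Ragoucy, U. R. Suh, *Supersymmetric W-algebras*, arXiv:1901.06557.
5. A. Song, *Free field realization of supersymmetric W-algebras*, arXiv:2404.05275.
6. C. M. Hull, B. Spence, Phys. Lett. B241 (1990) 357.
7. E. Ragoucy, A. Sevrin, P. Sorba, hep-th/9511049.
8. K. Ito, Phys. Lett. B259 (1991) 73; Nucl. Phys. B370 (1992) 123.
9. E. Ragoucy, A. Song, U. R. Suh, arXiv:2305.08087.
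10. T. Creutzig, V. Kovalchuk, A. R. Linshaw, A. Song, U. R. Suh, arXiv:2604.20750.
11. T. Creutzig, V. Kovalchuk, A. R. Linshaw, A. Song, U. R. Suh, arXiv:2612.08865.
12. Ph. Spindel, A. Sevrin, W. Troost, A. Van Proeyen, Nucl. Phys. B308 (1988) 662; S. Parkhomenko, Sov. Phys. JETP 75 (1992) 1; E. Getzler, hep-th/9307041; T. Creutzig, P. Rønne, V. Schomerus, arXiv:0907.3902.
13. T. Creutzig, U. R. Suh, S. Yoon, arXiv:2610.04434.
14. F. Delduc, M. Magro, hep-th/9512220, Section 2.4.
15. V. Kac, I. Todorov, Commun. Math. Phys. 102 (1985) 337.
16. M. Duflo, V. Serganova, *On associated variety for Lie superalgebras*, math/0509198.
17. I. Entova-Aizenbud, V. Serganova, *Jacobson–Morozov lemma for algebraic supergroups*, Adv. Math. 398 (2022).
18. V. Kac, M. Wakimoto, math-ph/0304011.
19. C. Ahn, M. R. Gaberdiel, M. H. Kim, arXiv:2004.07439.
20. M. Scheunert, W. Nahm, V. Rittenberg, J. Math. Phys. 18 (1977) 155.
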